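\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\tw}{I^{(1)}}
\newcommand{\LL}{\mathbf{L}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vx}{vx}

\title{Vertices of Specht modules and the abacus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. To each partition $\la$ we attach a Young subgroup $Y(\la)$, defined recursively on the abacus, and we prove that the Specht module $S^\la$ in characteristic $p$ is relatively $Y(\la)$-projective. We show that the vertex of $S^\la$ factorises over certain classes of runners. We then prove that it is exactly a Sylow $p$-subgroup of $Y(\la)$ for a large, recursively defined family of partitions, which includes every partition in a Rouquier block of weight less than $p^2$. We conjecture that this formula always holds, and reduce the conjecture to a single class of runners. The proofs use extensions between Frobenius twists and Schur functors.
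\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an algebraically closed field of odd characteristic $p$. The Specht module $S^\la$ over $F$ has endomorphism ring $F$ \cite[Chapter 13]{James}. It therefore has a \emph{vertex} $\vx S^\la$ in the sense of Green \cite{Green}: a subgroup, unique up to conjugacy, minimal such that $S^\la$ is a summand of a module induced from it. All comparisons of vertices below are up to conjugacy.

Wildon \cite{Wildon} found a subgroup contained in the vertex of any Specht module, and Giannelli \cite{Giannelli} enlarged it. Exact vertices have been found for simple Specht modules \cite{Hemmer,DanzLim}, for various hook partitions \cite{WildonHooks,GLW}, for $(n-2,2)$ \cite{Wildon}, and for $(p^p)$ and blocks of abelian defect \cite{Lim}. We know of no earlier proposal for a general formula, and of no general upper bound other than the defect group. In this paper we propose a formula, prove that it is an upper bound for every partition, and prove that it is exact in many cases.

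Display $\la$ on the abacus, with beads at the integers $\la_i-i$ for $i\ge1$ and gaps elsewhere. The runners are the residue classes modulo $p$. Let $\gamma$ be the $p$-core of $\la$ and let $\la^{(a)}$ be the component of the $p$-quotient on runner $a$. Let $g_a$ be the least gap and $b_a$ the greatest bead on this runner. We say that distinct runners $a$ and $a'$ are \emph{linked} if
\[ g_a<b_{a'}\quad\text{and}\quad g_{a'}<b_a . \]
A \emph{class} is a connected component of this graph on the runners, and a runner is \emph{isolated} if it forms a class by itself. For a class $C$, let $\la_C$ be the partition with core $\gamma$ whose quotient agrees with that of $\la$ on $C$ and is empty elsewhere. Let $w_C$ be its weight.

If $Y$ is a Young subgroup, let $pY$ be the Young subgroup whose parts are $p$ times those of $Y$. Define, recursively,
\[ Y(\la)=S_1^{|\gamma|}\times\prod_C Y_C,\qquad
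Y_C=\begin{cases} S_{pw_C}&\text{if }|C|\ge2,\\ pY(\la^{(a)})&\text{if }C=\{a\},\end{cases}\]
where $Y(\varnothing)$ has no parts.

\begin{theorem}\label{thm:upper}
For every partition $\la$, the vertex of $S^\la$ is contained in $Y(\la)$.
\end{theorem}

\begin{theorem}\label{thm:reduce}
Let $\la$ be any partition.

\emph{(i)} We have $\vx S^\la=\prod_C\vx S^{\la_C}$, the factors having disjoint supports.

\emph{(ii)} If $C=\{a\}$ then $\vx S^{\la_C}$ contains $C_p\wr\vx S^{\la^{(a)}}$, where the top group acts on $|\la^{(a)}|$ letters.
\end{theorem}

A \emph{ribbon tableau} of shape $\la/\nu$ is a way to build $\la$ from $\nu$ by adding rim $p$-hooks one at a time. Its \emph{degree} is the sum of their leg lengths.

\begin{theorem}\label{thm:class}
Let $C$ be a class with $|C|\ge2$. Then $\vx S^{\la_C}$ is a Sylow $p$-subgroup of $S_{pw_C}$ in each of the following cases.

\emph{(a)} Exactly one $\la^{(a)}$ with $a\in C$ is non-empty.

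\emph{(b)} $\la_C$ is $p$-regular or $p$-restricted, and the number of ribbon tableaux of shape $\la_C/\gamma$ in some degree is coprime to $p$. The last condition holds if the $\la^{(a)}$ with $a\in C$ all have at most one row, or all have at most one column.

\emph{(c)} $w_C<p$.
\end{theorem}

Case (c) is due to Lim \cite[Theorem 3.2]{Lim}. The theorem of \cite{GLW} on $S^{(kp-p,1^p)}$ is an instance of (a). We say that \emph{the formula holds for $\la$} if a Sylow $p$-subgroup of $Y(\la)$ is a vertex of $S^\la$. The three theorems have the following immediate consequence.

\begin{corollary}\label{cor:formula}
The formula holds for $\la$ provided that it holds for $\la^{(a)}$ whenever $a$ is isolated, and that every other class satisfies \emph{(a)}, \emph{(b)} or \emph{(c)}.\hfill$\Box$
\end{corollary}

For example, let $p=3$. The partitions $(14,6)$ and $(12,4,1,1)$ each have the $3$-core $(4,2)$ as the only non-empty component of their quotients. Its runner is isolated in the first partition and not in the second. So $S^{(14,6)}$ has vertex $C_3^6$, whereas $S^{(12,4,1,1)}$ has a Sylow $3$-subgroup of $S_{18}$ as a vertex. The partition $(27,7,5,3)$ has the single component $(7,1^3)$, on an isolated runner. Since $Y\bigl((7,1^3)\bigr)=S_1\times S_3^3$, its vertex is a Sylow $3$-subgroup of $S_3\times S_9^3$.

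We do not prove the formula for every partition. In \S7 we give further families where it holds and state what remains open.

Our main tool, introduced in \S3, is a graded module whose dimension counts ribbon tableaux, in the spirit of \cite{LLT}. The connection between $p$-quotients and extensions of Frobenius twists by Schur functors is due to Cha{\l}upnik \cite{Chalupnik}. Partitions supported on one isolated runner have a counterpart in the imaginary Schur--Weyl duality of Kleshchev and Muth \cite{KM}, although we do not use that theory. The upper bound is proved in \S4 and the lower bounds in \S5 and \S6.

\section{Background results}

\subsection{The abacus}
See \cite[\S2.7]{JK} for the basic theory. Moving a bead from $c-1$ to $c$ adds a node of content $c$. Hence the number of nodes of content $c$ in $\la/\nu$ is the difference between the numbers of beads of $\la$ and of $\nu$ in positions $\ge c$. In particular, runner $a$ contributes to $\la/\gamma$ only nodes with contents in $(g_a,b_a]$.

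We call skew shapes \emph{separated} if the contents of nodes in different shapes always differ by at least $2$. If $a$ and $a'$ are not linked then $b_{a'}<g_a$ or $b_a<g_{a'}$. This proves the following lemma.

\begin{lemma}\label{lem:sep}
The shape $\la/\gamma$ is the union of the separated shapes $\la_C/\gamma$.\hfill$\Box$
\end{lemma}

Shrinking a component $\la^{(a)}$ can only raise $g_a$ and lower $b_a$, so it creates no links. In particular $C$ is still a class of $\la_C$. Two runners with empty components are never linked.

\subsection{Schur functors}
By a \emph{functor} we mean a homogeneous strict polynomial functor \cite{FS} in one or several variables. Equivalently, it is a module for a tensor product of Schur algebras; see \cite{Donkin} for the standard facts below. Let $I$ be the identity functor, $\tw$ its Frobenius twist, $\Delta(\la)$ the Weyl functor and $\nabla(\la/\nu)$ the skew Schur functor. Let $f$ be the exact operation of taking the multilinear part. Then $f\nabla(\la)=S^\la$, and we put $S^{\la/\nu}=f\nabla(\la/\nu)$.

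A \emph{restriction} of $Z$ is a multihomogeneous component of $Z(V_1\oplus\dots\oplus V_r)$. The tensor product is adjoint to restriction on both sides, and $f$ takes these operations to induction and restriction for Young subgroups. Both operations preserve good filtrations, and $\nabla(\la/\nu)$ has a good filtration. The space $\Ext^i(\Delta(\alpha),\nabla(\beta))$ is $F$ if $i=0$ and $\alpha=\beta$, and is zero otherwise.

By \cite[Theorem II.4.11]{ABW}, a restriction of $\nabla(\la/\nu)$ to two variables has a filtration with sections
\begin{equation}\label{eq:filt}
\nabla(\eta/\nu)\boxtimes\nabla(\la/\eta),\qquad \nu\subseteq\eta\subseteq\la,
\end{equation}
where $|\eta|$ is fixed. The sections may be put in any order refining the dominance order. We use the lexicographic order, with the least $\eta$ at the bottom. These filtrations come from the decomposition of the exterior powers of a direct sum. They are therefore transitive, and compatible with the isomorphism $\nabla(\kappa\cup\kappa')\cong\nabla(\kappa)\otimes\nabla(\kappa')$ for separated shapes.

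Let $\LL$ be the derived left adjoint of $f$, so that $\LL X$ takes $V$ to $V^{\otimes n}\otimes^{\mathbb L}_{FS_n}X$, and similarly in several variables. The next lemma is a form of results in \cite{KN,HN}.

\begin{lemma}\label{lem:ff}
If $Z$ has a good filtration then the cone of $\LL fZ\to Z$ has cohomology only in degrees $\le1-p$. In particular $\Hom(Z,Z')\cong\Hom(fZ,fZ')$ for all $Z'$.
\end{lemma}

\begin{proof}
The functor $Z$ has a finite left resolution by tilting modules. These are summands of sums of tensor products of exterior powers, so we may assume that $Z$ is such a product. The homology of $\LL fZ$ is then a sum of groups $H_i(Y,\sgn)$ for Young subgroups $Y$. If $Y\ne1$ these vanish for $0\le i\le p-3$ by \cite{KN}. The terms with $Y=1$ give $Z$.
\end{proof}

We shall use Pirashvili's vanishing theorem \cite[Theorem 2.13]{FS}: if $Z$ and $Z'$ have positive degree then $\Ext^*(\tw,Z\otimes Z')=0$. We also use the standard resolution of $\tw$ by hooks,
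\[ K:\quad 0\to\Delta(1^p)\to\dots\to\Delta(p-1,1)\to\Delta(p). \]

\begin{lemma}\label{lem:hook}
Let $\kappa$ be a skew shape of size $p$. If $\kappa$ is a rim hook of leg length $\ell$ then $\Ext^*(\tw,\nabla(\kappa))$ is $F$, in degree $\ell$. Otherwise it is zero.
\end{lemma}

\begin{proof}
If $\kappa$ is disconnected, use Pirashvili's theorem. If $\kappa$ is connected then its skew Schur function contains no hook unless $\kappa$ is a rim hook. In that case it contains only the hook $(p-\ell,1^\ell)$, and contains it once. Now compute using $K$.
\end{proof}

\section{A graded module}

For a skew shape $\la/\nu$ of size $pu$, define
\[ M(\la/\nu)=\Ext^*\bigl((\tw)^{\otimes u},\nabla(\la/\nu)\bigr). \]
This is a graded $FS_u$-module. If $Z$ is a functor in $u$ variables, of degree $p$ in each, we put $M(Z)=\Ext^*((\tw)^{\boxtimes u},Z)$. By adjunction $M(\la/\nu)=M(Z)$, where $Z$ is the restriction of $\nabla(\la/\nu)$.

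\begin{lemma}\label{lem:M}
The dimension of $M^d(\la/\nu)$ is the number of ribbon tableaux of shape $\la/\nu$ and degree $d$. For each $t\le u$, the filtration \eqref{eq:filt} induces a filtration of $M(\la/\nu)$ by $F(S_t\times S_{u-t})$-modules, with sections $M(\eta/\nu)\boxtimes M(\la/\eta)$.
\end{lemma}

\begin{proof}
Iterate \eqref{eq:filt} and apply Lemma~\ref{lem:hook}. Each ribbon tableau contributes one dimension, in its own degree. All ribbon tableaux of a given shape have degrees of the same parity \cite[\S2.7]{JK}, so every connecting homomorphism is zero.
\end{proof}

Fix a core $\gamma$ and a runner $a$. Let $\hat\alpha$ denote the partition with core $\gamma$ whose quotient is $\alpha$ on runner $a$ and empty elsewhere. We call $\hat\alpha$ the \emph{inflation} of $\alpha$. Inflation preserves containment and the lexicographic order. It replaces each diagonal of a skew shape by $p$ consecutive diagonals of the same length, and so preserves separation. A node of content $c$ corresponds to a rim $p$-hook whose leg length $\ell_c$ depends only on $c$. Since every other runner has all its beads before all its gaps, $\ell_c$ is a weakly decreasing function of $c$.

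\begin{proposition}\label{prop:specht}
The module $M(\hat\mu/\gamma)$ is concentrated in one degree and is isomorphic to $S^\mu$.
\end{proposition}

\begin{proof}
Put $M=M(\hat\mu/\gamma)$ and $w=|\mu|$. Ribbon tableaux of shape $\hat\mu/\gamma$ correspond to standard $\mu$-tableaux, and all have the same degree. Hence $\dim M=\dim S^\mu$, and the non-zero sections in Lemma~\ref{lem:M} are labelled by subpartitions of $\mu$.

First consider $M(\hat\alpha/\hat\beta)$ where $\alpha/\beta$ has two nodes, and let $s$ be the transposition in $S_2$. If the nodes are not adjacent then $\nabla(\hat\alpha/\hat\beta)$ is a tensor product of two functors of degree $p$. So $M(\hat\alpha/\hat\beta)$ is the sum of two lines swapped by $s$, and one of these lines is the bottom term of the filtration.

If the nodes are adjacent then $M(\hat\alpha/\hat\beta)$ is one-dimensional, in degree $d$ say. The shape $\hat\alpha/\hat\beta$ is a rim $2p$-hook. Its leg length $\ell$ is $d$ if the nodes lie in a row and $d+1$ if they lie in a column. The characters of the symmetric and exterior squares of $\tw$ differ by the power sum of degree $2p$. Taking Euler characteristics, the Murnaghan--Nakayama rule shows that $s$ acts as $(-1)^{\ell-d}$. Thus $s$ acts as $1$ for a row and $-1$ for a column.

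Removing the columns of $\mu$ from right to left always leaves the least subpartition of its size. This gives a line $Fv\subseteq M$ on which the column group $S_{\mu'}$ acts by its sign. Similarly, removing the rows from bottom to top gives a non-zero $S_\mu$-invariant linear form on $M$.

We show by induction on $w$ that $v$ generates $M$. Let $N=FS_wv$, and let $r_1,r_2,\ldots$ be the removable nodes of $\mu$ from top to bottom. Let $M_i$ be the term of the filtration for $S_{w-1}$ whose sections are labelled by $\mu-r_1,\dots,\mu-r_i$. By induction $M_1\subseteq N$. Suppose that $M_{i-1}\subseteq N$, where $i\ge2$.

Let $M'$ be the term of the filtration for $S_{w-2}\times S_2$ whose top section is labelled by $\beta=\mu-r_1-r_i$. A subpartition less than $\beta$ is obtained by removing $r_1$ and a node in a row above $r_i$. So $M'\cap M_{i-1}$ contains all the lower sections of $M'$. In the top section it gives the part in which $r_1$ is added last. As $r_1$ and $r_i$ are not adjacent, this part generates the top section under $(w-1,w)$. Hence $M'\subseteq N$. The image of $M'$ in $M_i/M_{i-1}$ is the bottom section of the module attached to $\mu-r_i$, which generates that module by induction. Therefore $M_i\subseteq N$.

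We now have maps $\Ind_{S_{\mu'}}^{S_w}\sgn\to M\to\Ind_{S_\mu}^{S_w}F$, the first surjective and the second non-zero. As $p$ is odd, Mackey's formula shows that the space of maps between the outer modules is one-dimensional. Its non-zero elements have image $S^\mu$. Comparing dimensions completes the proof.
\end{proof}

\section{Proof of the upper bound}

\subsection{Splitting a section}
Let $v_p$ be the $p$-adic valuation. A \emph{step} replaces two beads $x>y$ by beads $x',y'$ with $x>x'>y'>y$ and $x+y=x'+y'$, subject to
\[ v_p(x-x')\ne v_p(x-y'). \]
A step preserves the $p$-core and moves down in the dominance order.

By Jantzen's sum formula \cite[II.8.19]{Jantzen}, if $\xi\neq\eta$ and the simple module $L(\xi)$ is a composition factor of $\Delta(\eta)$, then it is a composition factor of some $\Delta(\zeta)$ with $\zeta$ one step below $\eta$. Hence $\xi$ can be reached from $\eta$ by steps. The same is true whenever $\Ext^i(\Delta(\xi),\Delta(\eta))\ne0$. This follows by induction on $i$, since the projective cover of $\Delta(\xi)$ is filtered by modules $\Delta(\zeta)$ having $L(\xi)$ as a composition factor.

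We say that $\nu\subseteq\la$ is \emph{detached} in $\la$ if no sequence of steps leads from $\nu$ to another subpartition of $\la$, or from another subpartition to $\nu$. For instance, a $p$-core contained in $\la$ is detached.

Suppose that $\nu$ is detached, and put $n=|\la|$ and $H=S_{|\nu|}\times S_{n-|\nu|}$. By duality there are no homomorphisms or extensions, in either direction, between $\nabla(\nu)$ and $\nabla(\eta)$ for the other $\eta\subseteq\la$ of the same size. So the section $\nabla(\nu)\boxtimes\nabla(\la/\nu)$ splits off from the restriction of $\nabla(\la)$. Let $\eps_\nu\in\End_H(S^\la)$ be the resulting projection onto $S^\nu\boxtimes S^{\la/\nu}$. By Lemma~\ref{lem:ff}, it is the only idempotent in $\End_H(S^\la)$ whose image, as an $FS_{|\nu|}$-module, is filtered by $S^\nu$ and whose kernel is filtered by the other $S^\eta$.

The relative trace $\Tr_H^{S_n}(\eps_\nu)$ is a scalar, which we denote by $t(\nu,\la)$. If it is non-zero then $S^\la$ is a summand of $\Ind_H^{S_n}(S^\nu\boxtimes S^{\la/\nu})$.

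\begin{lemma}\label{lem:trace}
Let $\la$ have core $\gamma$ and weight $w$, and let $\nu$ be detached in $\la$, with core $\gamma$ and weight $u$. Then $\eps_\nu$ induces an idempotent $\bar\eps$ on $M(\la/\gamma)$, and
\[ \Tr_{S_u\times S_{w-u}}^{S_w}(\bar\eps)=t(\nu,\la)\,\mathrm{id}. \]
In particular $t(\gamma,\la)=1$.
\end{lemma}

\begin{proof}
Let $B^+=S_{|\gamma|}\times S_p^w$. Call the last $w$ orbits of $B^+$ \emph{cells}. For functors in the corresponding variables put $M^+(Z)=\Ext^*(\Delta(\gamma)\boxtimes(\tw)^{\boxtimes w},Z)$. On the restriction of $\nabla(\la)$ this takes the value $M(\la/\gamma)$, which is non-zero. By Lemma~\ref{lem:ff}, we may apply $M^+$ to $B^+$-homomorphisms between the modules below.

The scalar $t(\nu,\la)$ is the sum of the conjugates $\eps_T$ of $\eps_\nu$, over all sets $T$ of $|\nu|$ letters. The sum over the $B^+$-orbit of $T$ factors through the module induced to $B^+$ from the image of $\eps_T$. If $T$ cuts a cell then $M^+$ kills this module, by Pirashvili's theorem. If $T$ contains more than $u$ cells, it is killed by \eqref{eq:filt} and Lemma~\ref{lem:hook}, because only $u$ rim $p$-hooks can be removed from $\nu$. The remaining sets consist of the first $|\gamma|$ letters and $u$ cells. They give the stated trace.
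\end{proof}

\begin{lemma}\label{lem:inflate}
Suppose that runner $a$ is isolated in $\hat\mu$ and that $\alpha$ is detached in $\mu$. Then $\hat\alpha$ is detached in $\hat\mu$, and $t(\hat\alpha,\hat\mu)=t(\alpha,\mu)$.
\end{lemma}

\begin{proof}
We may assume $\mu\ne\varnothing$. Let $\Lambda$ be the set of partitions with core $\gamma$ whose abacus agrees with that of $\hat\mu$ outside $[g_a,b_a]$. Inside this interval, each runner of $\hat\mu$ other than $a$ consists entirely of beads or entirely of gaps. The core fixes the number of beads on each runner, so every member of $\Lambda$ is an inflation.

Every subpartition of $\hat\mu$ with core $\gamma$ contains $\gamma$, and so lies in $\Lambda$. Moreover, a partition with core $\gamma$ lying between two members of $\Lambda$ in the dominance order is in $\Lambda$. Indeed, comparing the initial rows shows that it has the same beads above $b_a$, and comparing the initial columns shows that it has the same gaps below $g_a$.

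A sequence of steps between $\hat\alpha$ and another subpartition of $\hat\mu$ therefore stays in $\Lambda$. Passing to quotients lowers both valuations in each step by one. This gives a sequence of steps between $\alpha$ and another subpartition of $\mu$, which is impossible. So $\hat\alpha$ is detached.

Now identify $M(\hat\mu/\gamma)$ with $S^\mu$ by Proposition~\ref{prop:specht}. By the same proposition and Lemma~\ref{lem:M}, the image of $\bar\eps$ is filtered by $S^\alpha$, and its kernel by the $S^\beta$ with $\beta\subseteq\mu$ and $\beta\ne\alpha$. Thus $\bar\eps=\eps_\alpha$, and Lemma~\ref{lem:trace} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
We use induction on $|\la|$, and may assume $\la\neq\varnothing$. If the quotient of $\la$ has exactly one non-empty component, and its runner is isolated, pass to that component. Repeat this as long as possible, say $k\ge0$ times, ending with a partition $\mu$. For $\alpha\subseteq\mu$, let $\tilde\alpha$ be the result of the corresponding $k$ inflations. Then $\tilde\mu=\la$ and
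\[ Y(\tilde\alpha)=Y(\tilde\varnothing)\times p^kY(\alpha). \]
If $\alpha$ is a core then all parts of $Y(\tilde\alpha)$ are at most $p^k$.

In each of the two cases below we choose a core $\alpha\subsetneq\mu$ with $t(\alpha,\mu)\ne0$. By Lemma~\ref{lem:inflate}, $S^\la$ is then a summand of the module induced from $S^{\tilde\alpha}\boxtimes S^{\la/\tilde\alpha}$. The first factor is relatively $Y(\tilde\alpha)$-projective by induction, so it remains to deal with the second.

Suppose that $\mu$ is a core. Choose a residue for which $\mu$ has $r\ge1$ removable nodes, and remove them all. The result is a core $\alpha$. The projection $\eps_\alpha$ is given by a block idempotent, so we may compute its trace in characteristic zero:
\[ t(\alpha,\mu)=\binom{|\mu|}{r}\frac{r!\dim S^\alpha}{\dim S^\mu}. \]
This is the quotient of the hook products of two cores, and so is non-zero modulo $p$. The shape $\la/\tilde\alpha$ is a union of $r$ separated shapes of size $p^k$. Hence $S^{\la/\tilde\alpha}$ is induced from $S_{p^k}^r$. Since $Y(\la)=Y(\tilde\alpha)\times S_{p^k}^r$, this case is complete.

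Otherwise, let $\alpha$ be the core of $\mu$. Then $t(\alpha,\mu)=1$ by Lemma~\ref{lem:trace}. By Lemma~\ref{lem:sep}, $S^{\la/\tilde\alpha}$ is induced from the outer tensor product of the modules $X_C=S^{\widetilde{\mu_C}/\tilde\alpha}$, over the classes $C$ of $\mu$ of positive weight. It suffices to show that $X_C$ is relatively $p^kY_C$-projective. This is trivial when $|C|\ge2$.

If $|C|=1$ then, by the choice of $\mu$, some other class has positive weight. So the theorem holds for $\widetilde{\mu_C}$ by induction. By Lemma~\ref{lem:inflate}, $S^{\tilde\alpha}\boxtimes X_C$ is a summand of the restriction of $S^{\widetilde{\mu_C}}$. Hence a vertex $U$ of any indecomposable summand of $X_C$ is conjugate into $Y(\tilde\alpha)\times p^kY_C$. The orbits of $U$ of size greater than $p^k$ must go into the parts of $p^kY_C$, and the space they leave in each part is a multiple of $p^k$. The other orbits of $U$ have $p$-power sizes at most $p^k$, so they can be packed into that space. Thus $U$ is conjugate into $p^kY_C$.\hfill$\Box$

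\section{A criterion for lower bounds}

Let $\la$ have core $\gamma$ and weight $w\geq 1$. Put $B=S_p^w$, and let $E=C_p^w$ be its Sylow $p$-subgroup. Let $Z$ be the restriction of $\nabla(\la/\gamma)$ to $w$ variables of degree $p$. By Lemma~\ref{lem:ff},
\[ A=\End_B(S^{\la/\gamma})\cong\End(Z). \]
Hence $A$ acts on $M=M(\la/\gamma)$, preserving degrees. The group $S_w$ acts on $A$ by conjugation in $S_p\wr S_w$, and the map $A\to\End_F(M)$ is $S_w$-equivariant.

\begin{lemma}\label{lem:E}
Suppose that $M$ is concentrated in one degree, or that $\la$ is $p$-regular or $p$-restricted. If $Z_0$ is an indecomposable summand of $Z$ with $M(Z_0)\ne0$, then $fZ_0$ has vertex $E$.
\end{lemma}

\begin{proof}
Suppose first that $M$ lies in degree $d$. For the group $S_p$, the complex $\LL F$ has the $p$th symmetric power as its zeroth homology. For $j>0$ its $j$th homology is $\tw\otimes H_j(S_p,F)$. This is $\tw$ if $j\equiv0,-1$ modulo $2p-2$, and is zero otherwise. Consider the spectral sequence
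\[ \Ext^i\bigl(H_j((\LL F)^{\boxtimes w}),Z_0\bigr)\Longrightarrow H^{i+j}(B,fZ_0). \]
The summands of $H_j$ in which every factor is $\tw$ contribute only when $i=d$. Their total contribution in degrees at most $N$ grows like $N^w$. The other summands contribute $O(N^{w-1})$, since Schur algebras have finite global dimension. Every differential changes $i$, and so has its source or its target among these other terms. Hence $\sum_{i\le N}\dim H^i(B,fZ_0)$ grows like $N^w$. This cohomology embeds in the cohomology of a vertex, so the vertex has rank $w$.

In the second case, the leg lengths of the removable rim $p$-hooks of $\la$ lie in an interval $[s,s+p-2]$, where $s$ is $0$ or $1$. Let $D=\RHom(\tw,Z_0)$, taken in the last variable only. This is a complex of functors in the other variables, and it is non-zero because $M(Z_0)\ne0$. By \eqref{eq:filt} and Lemma~\ref{lem:hook}, $D$ is a summand of an iterated extension of functors with good filtrations, placed in degrees from $s$ to $s+p-2$. So $D$ has cohomology only in degrees $\ge s$. By Lemma~\ref{lem:ff}, the cone of $\LL fD\to D$ has cohomology only in degrees $\le s-1$. Therefore $fD\ne0$.

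Now $fD=\RHom(\tw,Z_1)$, where $Z_1$ is the multilinear part of $Z_0$ in the first $w-1$ variables, and $Z_1$ has a good filtration. If $fZ_0$ were projective over the last factor of $B$ then, by Lemma~\ref{lem:ff}, $Z_1$ would be a summand of a sum of copies of $I^{\otimes p}$. This would give $fD=0$. By symmetry, $fZ_0$ is not projective over any factor of $B$. Mackey's formula now shows that its vertex contains every factor of $E$.
\end{proof}

\begin{proposition}\label{prop:crit}
Assume the hypothesis of Lemma~\ref{lem:E}, and let $R\le S_w$ be a $p$-subgroup. Let $N$ be a subquotient of the $A$-module $M$, affording $\theta:A\to\End_F(N)$. Suppose that $N$ can be made into an $FR$-module so that $\theta$ is $R$-equivariant and $N$ has a summand with vertex $R$. Then $\vx S^\la$ contains $C_p\wr R$.
\end{proposition}

\begin{proof}
Let $\mathfrak a$ be the ideal of $A$ spanned by the relative traces from proper subgroups of $E$. It is $S_w$-stable. By Lemma~\ref{lem:E} and Rosenberg's lemma, $\mathfrak a$ contains no primitive idempotent that acts non-trivially on $M$. So $\mathfrak a$ kills every composition factor of $M$, and $\theta(\mathfrak a)$ is nilpotent.

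Suppose that $P=E\rtimes R$ is not contained in a vertex of $S^\la$. The module $S^{\la/\gamma}$ is a summand of the restriction of $S^\la$ to $S_{pw}$. So its identity map is a sum of relative traces from proper subgroups $U$ of $P$. As $P$ has index coprime to $p$ in $B\rtimes R$, we may take these traces up to $B\rtimes R$.

If $U$ does not contain $E$ then the trace lies in $\mathfrak a$, because $\Tr_U^{BU}$ agrees with $\Tr_{U\cap B}^B$ on $U$-invariant maps. If $U$ contains $E$ then the trace lies in $\Tr_{R'}^R(A^{R'})$ for some $R'<R$. Applying $\theta$, we find that $\mathrm{id}_N$ is the sum of a nilpotent map and relative traces from proper subgroups of $R$. The ideal of $\End_R(N)$ spanned by such traces therefore contains a unit. This is impossible, since $N$ has a summand with vertex $R$.
\end{proof}

\section{Proof of the lower bounds}

\subsection{Proof of Theorem~\ref{thm:reduce}}
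By Lemmas~\ref{lem:sep} and~\ref{lem:trace}, the outer tensor product of $S^\gamma$ and the modules $S^{\la_C/\gamma}$ is a summand of a restriction of $S^\la$. Moreover $S^\la$ is a summand of the module induced from this product.

Apply this first to $\la_C$, noting that $S^\gamma$ is projective. It shows that $S^{\la_C/\gamma}$ has a summand with vertex $\vx S^{\la_C}$, and that the vertices of its other summands are contained in this group. The vertex of an outer tensor product of indecomposable modules is the product of their vertices \cite{Kulshammer}. Applying the first paragraph to $\la$ now gives both inclusions in (i).

For (ii), Proposition~\ref{prop:specht} shows that $M(\la_C/\gamma)$ lies in one degree and is isomorphic to $S^{\la^{(a)}}$. Apply Proposition~\ref{prop:crit} with $N=M$ and $R=\vx S^{\la^{(a)}}$.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:class}(a)}
We may assume that $\la=\la_C=\hat\mu$, where $\mu$ lies on a runner $a$ that is not isolated. Put $m=\mu_1$ and $h=\mu_1'$. If $m=1$ or $h=1$ then $M$ is one-dimensional, and Proposition~\ref{prop:crit} applies at once. So assume $m,h\ge2$.

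Let $a'$ be linked to $a$. The bead move from $g_a$ to $g_a+p$ passes a bead on runner $a'$, whereas the move from $b_a-p$ to $b_a$ passes a gap. Hence $\ell_{1-h}>\ell_{m-1}$. As $\ell_c$ is weakly decreasing, either $\ell_{-1}>\ell_{m-1}$ or $\ell_{1-h}>\ell_1$. Conjugating $\la$ swaps these two conditions. It does not change the vertex, because $S^{\la'}\cong(S^\la)^*\otimes\sgn$. We may therefore assume that $\ell_{-1}>\ell_{m-1}$.

Let $d(\alpha)$ be the degree in which $M(\hat\alpha/\gamma)$ lies, and put $d=d(\mu)$ and $e=d((m))$. Then
\begin{equation}\label{eq:strict}
d(\alpha)>e\quad\text{whenever }\alpha\subseteq\mu,\ |\alpha|=m\text{ and }\alpha\ne(m).
\end{equation}
Indeed, $\alpha$ is obtained from $(m)$ by moving nodes to smaller contents, and we may take the node of content $m-1$ to be moved to $(2,1)$.

Put $\nu=\widehat{(m)}$. The top section in Lemma~\ref{lem:M} gives a surjection
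\[ \pi:M\to M(\nu/\gamma)\boxtimes M(\la/\nu). \]

\begin{lemma}\label{lem:stable}
The kernel of $\pi$ is an $A$-submodule of $M$.
\end{lemma}

\begin{proof}
The complex $\mathcal C=\Hom(K^{\boxtimes w},Z)$ computes $M$. Let $\mathcal C'$ be its quotient consisting of the terms whose total degree in the first $m$ copies of $K$ is at most $e$. The map $M=H^d(\mathcal C)\to H^d(\mathcal C')$ commutes with $A$. We show that it has the same kernel as $\pi$.

Both complexes are exact in $Z$ on functors with good filtrations, so we may filter them by \eqref{eq:filt}. The section labelled by $\eta$ contributes to $\mathcal C'$ the tensor product of a complex in degrees at most $e$ with a complex whose cohomology is $M(\la/\eta)$. This is acyclic unless $\eta=\hat\alpha$ with $\alpha\subseteq\mu$. If $\alpha\ne(m)$ then $M(\la/\eta)$ lies in degree $d-d(\alpha)$, which is less than $d-e$ by \eqref{eq:strict}. Such a section has no cohomology in degree $d$.

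It follows that $H^d(\mathcal C')$ embeds in the $d$th cohomology of the section of $\mathcal C'$ labelled by $\nu$. The space $M(\nu/\gamma)\boxtimes M(\la/\nu)$ also embeds there, because truncating a complex at degree $e$ is injective on $H^e$. The two kernels therefore agree.
\end{proof}

Let $W\subseteq M^*$ be the annihilator of $\ker\pi$, and let $J=\{1,\dots,m\}$. Then $W$ is non-zero and is stable under the transpose $\phi^*$ of each $\phi\in A$. By Proposition~\ref{prop:specht}, $S_J$ fixes $W$ pointwise.

Fix $j\notin J$ and put $J'=J\cup\{j\}$. Let $s_k=(k,j)$ for $k\in J$, and let $s_j=1$. Since $M\cong S^\mu$ and $|J'|>\mu_1$, the group $S_{J'}$ fixes no non-zero vector in $M^*$; see \cite[Corollary 13.17]{James}. Consequently
\begin{equation}\label{eq:garnir}
\sum_{k\in J'}s_kx=0\quad\text{for all }x\in W.
\end{equation}

These are the only relations between the spaces $s_kW$. For suppose that $\sum_k s_kx_k=0$ with $x_k\in W$, and apply $s_i-1$, where $i\in J$. The terms with $k\ne i,j$ vanish, since $s_is_k=s_k(i,k)$. What remains is $(s_i-1)(x_j-x_i)=0$. So $x_j-x_i$ is fixed by $S_{J'}$, and hence is zero.

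Now apply $\phi^*$ to \eqref{eq:garnir}. We get $\sum_k s_k(s_k\phi s_k)^*x=0$, and each $(s_k\phi s_k)^*x$ lies in $W$. Therefore $(s_k\phi s_k)^*x=\phi^*x$ for all $k\in J$, $x\in W$ and $\phi\in A$. The transpositions $(k,j)$ with $k\in J$ and $j\notin J$ generate $S_w$. It follows that the representation $\theta$ of $A$ on $N=M/\ker\pi$ satisfies $\theta(g\phi g^{-1})=\theta(\phi)$ for all $g\in S_w$. Apply Proposition~\ref{prop:crit}, with a Sylow $p$-subgroup of $S_w$ acting trivially on $N$. Since the defect group is a Sylow $p$-subgroup of $S_{pw}$, this proves (a).\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:class}(b)}
If $\dim M^d(\la_C/\gamma)$ is coprime to $p$ then this module has a summand whose vertex is a Sylow $p$-subgroup of $S_{w_C}$. So Proposition~\ref{prop:crit} applies.

It remains to verify the last sentence of (b). By conjugation, we may assume that each $\la^{(a)}$ with $a\in C$ has at most one row. We show that there is a unique ribbon tableau of maximal degree.

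On each runner of $C$ with a non-empty component, one bead travels from $g_a$ to $b_a$ in moves of length $p$. A ribbon tableau is an ordering of all the moves, in which the moves of each bead are made in turn. Say that two moves \emph{overlap} if their starting positions differ by less than $p$. An overlapping pair is \emph{ascending} if the move starting at the smaller position is made first.

Consider a move $u$ passing over a position $y$ on the route of another travelling bead. Let $u^-$ and $u^+$ be the moves of that bead ending and starting at $y$. The indicator that $y$ is occupied when $u$ is made is
\[ [u^-\text{ precedes }u]+[u\text{ precedes }u^+]-1, \]
where a bracket involving a non-existent move is $1$. All other positions passed by $u$ contribute a constant. Summing over $u$, we see that the degree is a constant plus twice the number of ascending pairs. It is therefore maximal when all overlapping pairs are ascending, as happens when the moves are made in order of starting position.

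Two runners with non-empty components that are linked to the same runner with empty component are linked to each other. Hence the intervals $[g_a,b_a]$ for the non-empty components in $C$ have connected union, and consecutive starting positions differ by at most $p$. The corresponding moves either overlap or belong to the same bead. So in a tableau of maximal degree the whole order is forced.\hfill$\Box$

\section{Further families and a conjecture}

Recall that a block of weight $w$ is a \emph{Rouquier block} if its core has an abacus display in which each runner has at least $w-1$ more beads than the runner to its left.

\begin{corollary}
Let $\la$ lie in a Rouquier block. Then
\[ \prod_a C_p\wr\vx S^{\la^{(a)}}\ \le\ \vx S^\la\ \le\ \prod_a pY(\la^{(a)}). \]
If $|\la^{(a)}|<p^2$ for every $a$, and in particular if the weight is less than $p^2$, then the formula holds for $\la$.
\end{corollary}

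\begin{proof}
Suppose that runner $a$ is to the left of runner $a'$, and let $y$ be the last bead of the core on runner $a$. Then $b_a=y+p\la^{(a)}_1$. If $\la^{(a')}$ has $r$ parts then $g_{a'}>y+p(w-r)$. Since $\la^{(a)}_1+r\le w$, we have $b_a<g_{a'}$. So every runner is isolated, and Theorems~\ref{thm:upper} and~\ref{thm:reduce} give the two bounds. A partition of size less than $p^2$ has weight less than $p$, and so satisfies the formula by Corollary~\ref{cor:formula}.
\end{proof}

\begin{corollary}
Suppose that $\la$ has $r<p$ parts and that the numbers $\la_i-i$, for $1\le i\le r$, are distinct modulo $p$. Then the vertex of $S^\la$ is the defect group of its block.
\end{corollary}

\begin{proof}
The partition $\la$ is $p$-regular and each component of its quotient has at most one row. If $\la^{(a)}\ne\varnothing$ then $-r\le g_a<p-r\le b_a$. So all such runners lie in one class. If this class has more than one runner, apply Theorem~\ref{thm:class}(b). Otherwise apply Theorem~\ref{thm:reduce}(ii), with $S^{\la^{(a)}}$ the trivial module.
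\end{proof}

\begin{conjecture}
In odd characteristic, a Sylow $p$-subgroup of $Y(\la)$ is a vertex of $S^\la$ for every partition $\la$.
\end{conjecture}

By Theorems~\ref{thm:upper} and~\ref{thm:reduce}, this is equivalent to the following statement: if the whole quotient of $\la$ lies in one class with at least two runners, then the vertex of $S^\la$ is the defect group of its block. The cases left open by Theorem~\ref{thm:class} are those in which the class has weight at least $p$, has at least two non-empty components, and does not satisfy (b). The partition $(p^p)$ is of this kind, and Lim's result \cite{Lim} that it has a Sylow $p$-subgroup of $S_{p^2}$ as a vertex agrees with the conjecture. The hypothesis on $p$ cannot be dropped, since in characteristic $2$ the vertex of $S^{(2,2)}$ is the normal four-subgroup of $S_4$.

\end{document}
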